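# The exact Hamilton compression of permutahedra and Johnson graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all integers $d$ for which a permutahedron or a Johnson graph has a Hamilton cycle with $d$-fold rotational symmetry. This gives the exact Hamilton compression of every graph in both families. It also shows that a previously stated lower bound for Johnson graphs is false. Finally, we show that the middle levels graph $M_{2n+1}$ has compression $2n+1$ whenever $n+1$ is not a power of two.

## 1. Introduction

A Hamilton cycle $(x_1,\dots,x_N)$ of a graph $G$ is *$d$-symmetric* if $d\mid N$ and $x_i\mapsto x_{i+N/d}$ is an automorphism of $G$. We call this automorphism a *rotation*. The largest such $d$, over all Hamilton cycles, is the *Hamilton compression* $\kappa(G)$, introduced by Gregor, Merino and Mütze [GMM].

We consider three families.

- The *permutahedron* $\Pi_n$ has as vertices the orderings of $n$ letters, which we call *words*. Its edges are swaps of two consecutive letters.
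- The *Johnson graph* $J(n,k)$ has as vertices the $k$-subsets of $[n]$. Two sets are adjacent if they share $k-1$ elements.
- The *middle levels graph* $M_{2n+1}$ is the inclusion graph of the $n$-subsets and $(n+1)$-subsets of $[2n+1]$.

### Previous results

Let $\lambda(n)$ be the largest order of an element of $S_n$. Let $\lambda_0(n)$ be the largest odd order, and let $\lambda_2(n)$ be the largest even order of an even permutation. The following results are from [GMM].

* For $n\ge4$, we have $\kappa(\Pi_n)\ge\max\{\lambda_0(n),\lambda_2(n)\}$. Also $\kappa(\Pi_n)\le\max\{2\lambda_0(n),\lambda_2(n)\}$ if $n\equiv0,1\pmod 4$, and $\kappa(\Pi_n)\le\lambda(n)$ otherwise. These bounds agree infinitely often, but can differ by a factor of two.
* We have $\kappa(J(n,k))\le n$ if $n\ne2k$, with equality when $\gcd(n,k)=1$. If $n=2k$, then $\kappa(J(n,k))\le2n$. A $q$-symmetric Hamilton cycle exists if $\max\{k,n-k\}<q\le n$ and $q$ is coprime to each of $k-(n-q),\dots,k$.
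* We have $2n+1\le\kappa(M_{2n+1})\le2(2n+1)$. The lower bound is due to Merino, Mička and Mütze [MMM]. The exact value is Question Q2 of [GMM].

I know of no later improvement for these families. Subsequent work on Hamilton compression [KMR, CPP, BS] concerns other graphs.

### New results

For $d=\prod p_i^{e_i}$ put $\psi(d)=\sum p_i^{e_i}$, with $\psi(1)=0$.

**Theorem A.** *Let $n\ge4$. Then $\Pi_n$ has a $d$-symmetric Hamilton cycle if and only if*
$$
n\ge\begin{cases}
\psi(d)-2&\text{if } n\equiv0,1 \text{ and } d\equiv2\pmod4,\\
\psi(d)+2&\text{if } n\equiv0,1 \text{ and } d\equiv0\pmod4,\\
\psi(d)&\text{otherwise.}
\end{cases}
$$
*In particular,*
$$
\kappa(\Pi_n)=\begin{cases}\max\{2\lambda_0(n),\lambda_2(n)\}&\text{if } n\equiv0,1\pmod4,\\ \lambda(n)&\text{if } n\equiv2,3\pmod 4.\end{cases}
$$

For a prime $p\mid q$, let $q_p$ be the largest divisor of $q$ having no prime factor greater than $p$. Call $q\ge1$ *admissible* for $(n,k)$ if
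$$
n\bmod q_p\;<\;k\bmod p\qquad\text{for every prime } p\mid q .
$$

**Theorem B.** *Let $n\ge3$ and $0<k<n$. Then $J(n,k)$ has a $d$-symmetric Hamilton cycle if and only if $d$ is admissible, or $n=2k$ and $d$ is twice an odd admissible number.*

*Hence for $n\neq 2k$, the compression $\kappa(J(n,k))$ is the largest admissible number. For $n=2k$ it is twice the largest odd admissible number, which is $(2-o(1))n$.*

For example, $\kappa(J(28,7))=26$, whereas the construction and upper bound above give $23\le\kappa\le28$.

**Theorem C.** *If $n+1$ is not a power of two, then $\kappa(M_{2n+1})=2n+1$.*

We do not settle the middle levels graph when $n+1$ is a power of two.

**A correction.** Theorem 4.8(ii),(iv) of [GMM] states that $\kappa(J(n,k))>\max\{k,n-k\}$ and $\kappa(J(n,k))=(1-o(1))n$ for $n\ne2k$. Both statements are false. In Section 4.4 we show that $\kappa(J(n,15))\le n/2$ for infinitely many $n$.

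## 2. Tools

Besides the lower bound of [MMM], we use the following published results.

**(T)** For $m\ge4$, any two words of opposite parity are joined by a Hamilton path of $\Pi_m$ [T].

**(M)** In the basis exchange graph of a matroid, any two adjacent bases are joined by a Hamilton path [HH]. This also follows from [NP].

**(Aut)** For $n\ge4$, $\operatorname{Aut}\Pi_n=S_n\times\langle\rho\rangle$, where $S_n$ permutes letters and $\rho$ reverses words. For $n\geq 3$, $\operatorname{Aut}J(n,k)$ is $S_n$ if $n\ne2k$, and $S_n\times\langle\gamma\rangle$ if $n=2k$, where $\gamma$ is complementation. Also $\operatorname{Aut}M_{2n+1}=S_{2n+1}\times\langle\gamma\rangle$. See [GMM, Section 2] for the original references.

Let a group $\Gamma$ of automorphisms act freely on the vertices of a graph. A path *covers* a vertex set $X$ if it contains exactly one vertex from each $\Gamma$-orbit meeting $X$, and no other vertices. Suppose $X$ is a part of a $\Gamma$-invariant partition. Then a path inside $X$ covers $X$ for $\Gamma$ exactly when it covers $X$ for the stabiliser $\Gamma_X$.

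An automorphism $f$ is *semiregular* if $\langle f\rangle$ acts freely. Every rotation is semiregular. We use two standard operations.

**Lifting** (see [A]). Let $f$ be semiregular of order $d$. Suppose a path $P$ from $x$ to a neighbour of $f(x)$ covers the whole graph for $\langle f\rangle$. Then $P,fP,\dots,f^{d-1}P$ is a $d$-symmetric Hamilton cycle with rotation $f$.

**Splicing.** Let $P$ cover $X$ and $Q$ cover $Y$, where $\Gamma X\cap\Gamma Y=\emptyset$. Suppose $uv$ is an edge of $P$, and $Q$ runs from a neighbour of $u$ to a neighbour of $v$. Inserting $Q$ between $u$ and $v$ gives a path that covers $X\cup Y$ and has the same ends as $P$.

A $d$-symmetric cycle is also $d'$-symmetric for every $d'\mid d$.

## 3. Permutahedra

Write $xs_i$ for the word $x$ with positions $i$ and $i+1$ swapped. The corresponding edge has *type* $i$.

### 3.1 Covering paths for groups of letter permutations

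In this subsection $H$ is a cyclic group of even permutations of $m$ letters. It acts freely on $\Pi_m$. We use the bounds
$$
|H|\le3\ \ (m=3,4),\qquad |H|\le5\ \ (m=5),\qquad |H|\le2^{m-1}\ \ (\text{all } m).\tag{1}
$$
The last holds because each cycle length $l$ satisfies $l\le2^{l-1}$.

A *$j$-block* is the set of words with a prescribed suffix of length $m-j$. It induces a copy of $\Pi_j$, on whose $j$ letters its stabiliser acts faithfully by even permutations. A block is *free* if its stabiliser is trivial.

We absorb blocks along 4-cycles, as in the Gray codes of Conway, Sloane and Wilks [CSW].

**Growth step.** Let $3\le j<m$, and let $P$ cover an $H$-invariant union $U$ of $j$-blocks. Suppose that $u$ lies on two edges of $P$ of type at most $j$, and that $us_j\notin U$.

Neither edge has type $j$, and at most one has type $j-1$. So one of them, say $uv$, has type at most $j-2$. Then $us_j$ and $vs_j$ are adjacent and lie in one $j$-block $B$, disjoint from $U$. If they are joined by a path in $B$ that covers $B$, we splice it in. The new path covers $U\cup HB$, and all new edges have type at most $j$.

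**Lemma 1.** *Let $m\ge3$ and $(m,|H|)\ne(4,3)$. Any two adjacent words are joined by a path covering $\Pi_m$.*

*Proof.* For $m=3$, take the long way round the hexagon if $|H|=1$, and the edge itself if $|H|=3$.

*The case $(m,|H|)=(5,3)$.* Let $H=\langle(123)\rangle$. For an ordering $w$ of $1,2,3$, let $K_w$ be the subgraph induced by the 20 words in which these letters appear in the order $w$.

Label a word of $K_w$ by two digits $pr$. Here $p$ counts the letters from $\{1,2,3\}$ to the left of $4$, and $r$ counts all letters to the left of $5$. This identifies each $K_w$ with one graph $K$: the $4\times5$ grid without the edges 01–11, 12–22 and 23–33. It has the Hamilton cycle
$$
00,01,02,03,04,14,13,12,11,21,22,23,24,34,33,32,31,30,20,10.\tag{2}
$$

Let $w'$ arise from $w$ by swapping consecutive letters $a,b$. Then $K_w\cup K_{w'}$ contains exactly one word of each $H$-orbit. Call a vertex of $K$ *open* if $a$ and $b$ are consecutive in its word. The two copies of an open vertex are adjacent. Thus a Hamilton path of $K$ with open ends yields a cycle through all of $K_w\cup K_{w'}$. It suffices to find such a cycle containing the given edge.

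Suppose the edge moves $4$ or $5$. By symmetry we may assume it moves $5$. Traverse the rows $p=0,1,2,3$ in alternating directions, from 00 to 30. This path has open ends and contains every edge of $K$ that moves $5$.

Otherwise the edge swaps $a,b\in\{1,2,3\}$ at an open vertex $v$. We claim that $v$ has an open neighbour on the cycle (2). This is clear unless $v$ has two non-open neighbours in $K$. In that case its word is $4ab5c$, up to reversal and exchanging $4$ with $5$. Its neighbour $4abc5$ is open and has degree two in $K$, so it is a neighbour on (2). This proves the claim. Deleting from (2) the edge between $v$ and an open neighbour gives the required path.

*The remaining cases.* We use induction on $m\ge4$. By (1), the lemma applies to every $(m-1)$-block with its stabiliser. Since $\rho$ commutes with $H$, we may assume that the given edge has type at most $m-2$. It then lies in an $(m-1)$-block, and by induction its ends are joined by a path $P$ covering that block.

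Suppose that $P$ covers the words whose last letter lies in a nonempty proper $H$-invariant set $T$. The number of vertices of $P$ whose penultimate letter is outside $T$ is
$$
\frac{|T|(m-|T|)(m-2)!}{|H|}\ge\frac{(m-1)!}{|H|}>2 .
$$
Here we used (1), and $|H|\le2$ when $m=4$. One of these vertices is not an end of $P$, so the growth step with $j=m-1$ enlarges $T$. Repeat until $T$ contains all letters. ∎

**Lemma 2.** *Let $4\le j\le m$. Let $B_1,\dots,B_c$ be free $j$-blocks in distinct $H$-orbits, with consecutive blocks joined by an edge. If $x\in B_1$ and $y\in B_c$ have opposite parity, they are joined by a path covering $\Pi_m$.*

*Proof.* If an edge $uu'$ joins two $j$-blocks, so does the edge between $us_1$ and $u's_1$. We may therefore choose edges leaving $B_1,\dots,B_{c-1}$ at words with the parity of $y$. By (T), there is an $x$–$y$ path $P$ made of Hamilton paths $P_l$ of the blocks $B_l$.

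Call a word a *terminal* if it is in the orbit of an end of some $P_l$. Since the $B_l$ are free and in distinct orbits, each $j$-block contains at most two terminals.

*A preliminary step when $j=4$.* Suppose $B_l$ lies in a 5-block $A$ whose stabiliser has order three. We first enlarge $P$ so that it also covers $A$.

Drop the suffix of $A$, and name its letters so that the stabiliser is $\langle(123)\rangle$ and $B_l$ consists of the words ending in $3$. The free 4-blocks in $A$ lie in one orbit, so $P\cap HA=P_l$. If the ends of $P_l$ are adjacent, replace $P_l$ by a path covering $A$, using Lemma 1.

Otherwise one of the adjacent words $41253$ and $42153$ is an inner vertex $u$ of $P_l$. Insert $4$ in all possible ways into $123$ and $213$, and append $5$. The resulting eight words form a cycle that represents each orbit in the block ending in $5$ once. This cycle contains both edges of type at most two at $us_4$. So the growth step absorbs that block. The same argument with $4$ and $5$ exchanged absorbs the block ending in $4$.

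*The main step.* We proceed in rounds $i=j,\dots,m-1$. Throughout round $i$, the path $P$ covers an invariant union $U$ of $i$-blocks, and every non-terminal vertex of $P$ lies on two edges of $P$ of type at most $i$. The growth step preserves these properties.

If $U$ is not a union of $(i+1)$-blocks, some $u\in U$ has $us_i\notin U$. The six words obtained by permuting the first three letters of $u$ share this property, and they lie in one $j$-block. So we may take $u$ to be non-terminal. After applying an element of $H$, we may also take $u$ to lie on $P$.

Now apply the growth step, using Lemma 1 in the new block. The excluded case $(4,3)$ does not arise, because after the preliminary step no 5-block with stabiliser of order three is partly covered. The round ends when $U$ is a union of $(i+1)$-blocks. After the last round, $P$ covers $\Pi_m$. ∎

### 3.2 Two families of rotations

The first proposition extends [GMM, Theorem 5.5].

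**Proposition 3.** *Let $n\ge6$ and let $\pi\in S_n$ be even. Suppose $\pi$ has cycles $Z_1,\dots,Z_t$, with $t\geq 1$, whose lengths are pairwise coprime, are at least three, and have product $\operatorname{ord}\pi$. Then $\pi$ is a rotation of a Hamilton cycle of $\Pi_n$.*

*Proof.* Put $j=n-t-1$. Then $j\ge4$, since $n\ge6$, and $n\ge3t+1$ when $t\ge2$.

Choose $a_i\in Z_i$ and write $a_i'=\pi(a_i)$. Consider the suffixes
$$
\sigma_i=a_i'\;a_1'\cdots a_{i-1}'\,a_i\,a_{i+1}\cdots a_t,\qquad
\tau_i=a_i\;a_1'\cdots a_{i-1}'\,a_i'\,a_{i+1}\cdots a_t .
$$
Both use the same set $A_i$ of letters. For each $i$, pass from $\sigma_i$ to $\tau_i$ by swaps of consecutive letters, without repeating a suffix. Concatenate these $t$ sequences.

The suffixes $\tau_i$ and $\sigma_{i+1}$ differ exactly in their first letter, and so do $\tau_t$ and $\pi(\sigma_1)$. Thus we have a sequence of $j$-blocks in which consecutive blocks are joined by an edge. The last block is also joined to the image of the first under $\pi$.

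Suppose $h\in\langle\pi\rangle$ maps a block of this sequence to a block of the sequence. The only one of $Z_1,\dots,Z_t$ meeting $A_i$ twice is $Z_i$, so $h(A_i)=A_i$ for some $i$. Hence $h$ fixes a letter of every $Z_l$ with $l\ne i$, and preserves $\{a_i,a_i'\}$. As $|Z_i|\ge3$, it is trivial on all of $Z_1,\dots,Z_t$, so $h=1$. The blocks are therefore free and in distinct orbits.

Choose $x$ in the first block and $y$ in the last with $y$ adjacent to $\pi(x)$. They have opposite parity. Apply Lemma 2 and lift. ∎

The next proposition uses reversal, which supplies the symmetry missing from the earlier lower bound.

**Proposition 4.** *Let $n\ge6$. Let $\pi\in S_n$ consist of fixed points and cycles $Z_1,\dots,Z_t$, with $t\geq 1$, whose lengths are pairwise coprime, are at least three, and are not $2\bmod4$. If $f=\pi\rho$ preserves the parity of words, then $f$ is a rotation of a Hamilton cycle of $\Pi_n$.*

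*Proof.* Put $\Gamma=\langle f\rangle$. The *cell* $C(a,b)\cong\Pi_{n-2}$ consists of the words with first letter $a$ and last letter $b$. We have $fC(a,b)=C(\pi b,\pi a)$.

If an odd power $f^e$ stabilised $C(a,b)$, then $\pi^e$ would exchange $a$ and $b$. Their cycle length would divide $2e$ but not $e$, and so would be $2\bmod4$. Hence every cell stabiliser lies in $\langle\pi^2\rangle$, and is a cyclic group of even permutations of the inner letters. In particular, $f$ is semiregular.

If $n=6$, then $\rho$ is odd, so $\pi$ is a 4-cycle and $|\Gamma|=4$. Thus Lemma 1 applies in every cell, for all $n\ge6$.

*Step 1: a path from some $x$ to a neighbour of $f(x)$ that covers one cell.* Let $Z_1$ be a longest cycle, and choose $a\in Z_1$. In each case below we choose $x$ and put $y=f(x)s_1$. Then $x$ and $y$ have opposite parity.

If $t=1$, take $x=a\cdots\pi^{-1}(a)\,\pi(a)$. Both $x$ and $y$ lie in $C(a,\pi a)$, whose stabiliser is trivial. Apply (T).

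If $t\ge2$, then $|Z_1|\ge4$. Choose $a_i\in Z_i$ for $i\ge2$, write $a_i'=\pi(a_i)$, and take
$$
x=a\;\pi^{-2}(a)\;a_2\cdots a_t\;w\;a_t'\cdots a_2'\;\pi^{-1}(a)\;\pi(a),
$$
where $w$ lists the remaining letters. Then $f(x)$ begins with $\pi^2(a)\,a$ and has the same last $t+1$ letters as $x$. So $x$ and $y$ lie in a common free $(n-2-t)$-block of $C(a,\pi a)$. If $n-2-t\ge4$, apply Lemma 2 in this cell.

Since $n\ge3t+1$, the only remaining case is $n=7$ and $\pi=(1234)(567)$. Here take $x=1357642$. Then $y=1375642$ is adjacent to $x$, and Lemma 1 applies in their cell.

*Step 2: reserving edges.* A *left face* of a cell $C$ is the set of its words with a given second letter. A *right face* is defined in the same way by the penultimate letter. The map $s_1$ embeds each left face in another cell, and $s_{n-1}$ does the same for each right face.

Let $Q\subseteq C$ be a path covering $C$. We claim that we can reserve distinct edges of $Q$, one for each $\Gamma_C$-orbit of faces, such that each edge lies within a face of its orbit.

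The faces in the orbit of a face $F$ contain $(n-3)!/|\Gamma_F|$ vertices of $Q$ in total. The group $\Gamma_F$ acts faithfully by even permutations on $n-3$ letters, and it is trivial when $n=6$. By (1), the total is at least six. So at least four of these vertices are inner vertices of $Q$.

At each of them only one edge of $C$ leaves the face in question. Hence each lies on an edge of $Q$ within that face. Every orbit of faces therefore has at least two candidate edges. An edge lies in at most two faces, so Hall's theorem proves the claim.

*Step 3: absorbing the other cells.* Start with the path from Step 1. Whenever we place a covering path in a cell, we reserve edges in it as in Step 2.

Suppose some cell is not yet covered. As $\Pi_n$ is connected, a face $F$ of a covered cell $C$ leads into an uncovered cell $C'$. After applying an element of $\Gamma$, we may assume that a path was placed in $C$ and that $F$ contains the edge reserved for its orbit. This edge is still present, because we remove it only when absorbing $C'$.

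By Lemma 1, the ends of the parallel edge in $C'$ are joined by a path in $C'$ covering $C'$. Splice it in. Repeat until all cells are covered, and then lift. ∎

### 3.3 Proof of Theorem A

**Necessity.** This refines the parity argument of [GMM]. A permutation of order $e$ moves at least $\psi(e)$ letters. To see this, assign each prime power in the factorisation of $e$ to a cycle whose length it divides. Each length is at least the product, and hence at least the sum, of the numbers assigned to it.

An even permutation of even order $e$ moves at least $\psi(e)+2$ letters. Indeed, it has an even cycle to which the power of two was not assigned. That cycle has length at least twice its assigned product, and so at least its assigned sum plus two.

Both bounds are attained by the obvious cycle types. Thus $\lambda(n)$ and $\lambda_0(n)$ are the largest $e$ and the largest odd $e$ with $\psi(e)\le n$. Likewise $\lambda_2(n)$ is the largest even $e$ with $\psi(e)+2\le n$. So the formula for $\kappa(\Pi_n)$ follows from the first statement of the theorem.

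Let $f\in\{\pi,\pi\rho\}$ be a rotation of order $d$. The largest power of two dividing $d$ is at most $n$. Since $n\ge4$, the shift $n!/d$ is even, so $f$ preserves parity.

If $n\equiv2,3\pmod4$, then $\rho$ is odd. Either $f=\pi$, or $\pi$ is odd and so has even order. In both cases $d=\operatorname{ord}\pi$.

If $n\equiv0,1\pmod4$, then $\rho$ and $\pi$ are even. Either $d=\operatorname{ord}\pi$, or $d=2\operatorname{ord}\pi$ with $\operatorname{ord}\pi$ odd. The stated inequalities follow.

**Sufficiency for $n=4,5$.** By divisibility, three cases suffice. Each uses $f=\pi\rho$.

* **$n=4$, $d=6$.** Take $\pi=(123)$ and the path $1234,1243,1423,4123$. The four orbits are distinguished by parity and by whether $4$ is at an end. The last word is adjacent to $f(1234)=4132$.

* **$n=5$, $d=6$.** Take $\pi=(123)$. Then $\langle f\rangle$ permutes the six graphs $K_w$ of Lemma 1 regularly. In $K_{123}$ take the path
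$$00,01,02,03,04,14,24,23,13,12,11,10,20,30,31,21,22,32,33,34.$$
It runs from $54123$ to $12345$, which is adjacent to $f(54123)=13245$.

* **$n=5$, $d=10$.** Use the alphabet $\mathbb Z_5$, the map $\pi(a)=a+3$, and the path
$$\begin{gathered}12034,\ 12043,\ 12403,\ 12430,\ 21430,\ 24130,\\ 42130,\ 42103,\ 24103,\ 21403,\ 21043,\ 21034.\end{gathered}$$
Subtracting the middle letter from all letters, and then deleting it, gives
$$1234,1243,2314,2341,3241,1324,3124,3142,1342,3214,2143,2134.$$
These are distinct up to reversal, so the path represents all twelve orbits. Its last word is adjacent to $f(12034)=21304$.

**Sufficiency for $n\ge6$.** The value $d=6$ always satisfies the inequality, so we may assume $d\ge3$. Let $\pi_e$ denote a permutation whose nontrivial cycle lengths are the prime powers in the factorisation of $e$.

* If $d$ is odd, apply Proposition 3 to $\pi_d$.
* If $4\mid d$ and $n\equiv0,1\pmod 4$, apply Proposition 3 to $\pi_d$ times a disjoint transposition.
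* If $4\mid d$ and $n\equiv2,3\pmod 4$, apply Proposition 4 to $\pi_d$.
* If $d\equiv2$ and $n\equiv0,1\pmod 4$, apply Proposition 4 to $\pi_{d/2}$.

It remains to treat $d\equiv2$ and $n\equiv2,3\pmod4$. By the last item, or by the small cases, $\Pi_{n-2}$ has a rotation $g=\pi\rho$ of order $d$. Let $w_1,\dots,w_c$ be a covering path with $w_c$ adjacent to $g(w_1)$. As shown above, $c=(n-2)!/d$ is even.

Add letters $\alpha,\beta$, and put $f=(\alpha\,\beta)\pi\rho$, which has order $d$. Deleting $\alpha$ and $\beta$ turns the action of $f$ into that of $g$. Hence $f$ is semiregular, and the words that reduce to $w_1,\dots,w_c$ represent each orbit once.

For a word $w$, list all insertions of $\alpha,\beta$ in the Steinhaus–Johnson–Trotter manner. Start at $\alpha w\beta$ and sweep $\alpha$ to the other end. Move $\beta$ one step left, sweep $\alpha$ back, and continue in this way. Call the resulting path $Q(w)$. In its last word the letters of $w$ are consecutive, in positions independent of $w$.

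Traverse $Q(w_1),\dots,Q(w_c)$ alternately forwards and backwards. This gives a covering path from $\alpha w_1\beta$ to $\alpha w_c\beta$. The latter is adjacent to $\alpha\,g(w_1)\,\beta=f(\alpha w_1\beta)$. Lifting completes the proof. ∎

## 4. Johnson graphs

### 4.1 Semiregular automorphisms

If $q>1$ is admissible, the condition at its largest prime factor gives
$$n\bmod q<k\bmod q.\tag{3}$$
In particular $q\le n$. Admissibility also implies $\gcd(q,k)=1$.

**Lemma 5.** *Some $\pi\in S_n$ of order $q$ acts semiregularly on the $k$-subsets if and only if $q$ is admissible.*

*Proof.* Let $\pi$ have order $q$. It is semiregular exactly when, for each prime $p\mid q$, the element $\pi^{q/p}$ fixes no $k$-set.

Let $Y_p$ be the set of fixed points of $\pi^{q/p}$. The other points form some number $c$ of $p$-cycles. The invariant sets have sizes $ip+j$ with $0\le i\le c$ and $0\le j\le|Y_p|$. The value $k$ occurs exactly when $|Y_p|\ge k\bmod p$; for sufficiency take $i=\min\{c,\lfloor k/p\rfloor\}$. Thus $\pi$ is semiregular if and only if
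$$|Y_p|<k\bmod p\qquad\text{for all primes }p\mid q.\tag{4}$$

The set $Y_p$ is the union of the cycles of $\pi$ whose lengths are not divisible by the full power of $p$ in $q$. Suppose (4) holds, and let $p'<p$ be prime factors of $q$. Every cycle in $Y_{p'}$ has length less than $p$, so $Y_{p'}\subseteq Y_p$. Hence every cycle outside $Y_p$ has length divisible by $q_p$. Therefore $n\bmod q_p\le|Y_p|<k\bmod p$, and $q$ is admissible.

Conversely, let $q>1$ be admissible, with prime factors $p_1<\dots<p_s$. Put $Q_0=1$ and $Q_i=q_{p_i}$. Write $n=\sum_{i=0}^sc_iQ_i$ with $0\le c_i<Q_{i+1}/Q_i$ for $i<s$. Let $\pi$ have $c_i$ cycles of length $Q_i$ for each $i$. Since $q\le n$, its order is $q$. Also $|Y_{p_i}|=n\bmod Q_i$, so (4) holds. ∎

This proves necessity in Theorem B for rotations in $S_n$. Now let $n=2k$, and let $f=\gamma\pi$ be semiregular of order $d$. Then $d$ is even, and $f^2=\pi^2$ is semiregular, so $d/2$ is admissible.

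Suppose $d/2$ is even. By (4) with $p=2$, all cycles of $\pi^2$ have even length, and hence so do all cycles of $\pi$. Taking alternate points from each cycle of $\pi$ gives a $k$-set fixed by $f$, a contradiction. Thus $d/2$ is odd, and necessity is proved.

### 4.2 Covering one fibre

By Lemma 5, admissibility is unchanged under $k\mapsto n-k$. So assume $k\le n/2$. Let $q>1$ be admissible, and let $\pi$ be the permutation constructed in Lemma 5. By (3),
$$n=mq+r,\qquad k=aq+b,\qquad 0\le r<b<q.$$
Since $(m-2a)q\ge2b-r>0$, we have $m\ge2a+1$.

Put $N=mq$, so that $r<k<N$. Identify the union of the $m$ cycles of length $q$ with $\mathbb Z_N=[0,N)$, in such a way that $\pi$ acts by $t\mapsto t+m$. Let $R$ be the set of the remaining $r$ points.

For $S\subseteq R$, the *fibre* $V_S$ consists of the $k$-sets whose intersection with $R$ is $S$. Covering now refers to the group $\langle\pi\rangle$. An *$S$-path* is a path in $V_S$ that covers $V_S$ and contains a vertex $B\cup S$ with $B$ a cyclic interval of $\mathbb Z_N$.

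Call $B\subseteq\mathbb Z_N$ *left-heavy* if $|B\cap[0,t)|\ge t|B|/N$ for every multiple $t$ of $m$ in $[0,N]$.

**Lemma 6.** *Let $S\subseteq R$ and $\ell=k-|S|$. Let $B,B'$ be left-heavy $\ell$-sets with $|B\cap B'|=\ell-1$. Then an $S$-path joins $B\cup S$ to $B'\cup S$. The same holds for the images of $B,B'$ under any one map $t\mapsto c\pm t$.*

*Proof.* Let $h$ be the order of the stabiliser of $S$. This group acts freely on $V_S$, by translations through multiples of $N/h$. Hence $\gcd(h,\ell)=1$, since otherwise a subgroup of prime order would fix an $\ell$-set. Put
$$
D=\{A\subseteq\mathbb Z_N:\ |A|=\ell,\ \ |A\cap[0,jN/h)|\ge j\ell/h\ \text{ for }0\le j\le h\}.
$$

We use the classical cycle lemma argument. For any $\ell$-set $A$, the numbers
$$|A\cap[0,jN/h)|-j\ell/h\qquad(0\le j<h)$$
are distinct modulo 1. The translate $A-jN/h$ belongs to $D$ exactly when $j$ attains their unique minimum. Thus the sets $A\cup S$ with $A\in D$ represent each orbit meeting $V_S$ once.

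The defining inequalities of $D$ are equivalent to upper bounds on the intersections of $A$ with the nested sets $[jN/h,N)$. Also $[0,\ell)\in D$. Hence $D$ is the set of bases of a nested matroid. It contains $B$ and $B'$, so (M) gives the required path.

Finally, the maps $t\mapsto c\pm t$ normalise the translation group, and preserve adjacency and cyclic intervals. ∎

We need two further observations.

**(a)** If $m=1$ and $\ell=k-|S|\in\{1,N-1\}$, then $S=R$ or $S=\emptyset$. The fibre $V_S$ is then one orbit, and each of its vertices is an $S$-path.

**(b)** If $\ell<N$ and $(\ell-1)/2\le i<\ell$, then $[0,\ell)\setminus\{i\}$ is left-heavy. Only the values $i<t\le\ell$ need checking, and for these
$$\frac{t-1}{t}\ge\frac{i}{i+1}\ge\frac{\ell-1}{\ell+1}\ge\frac{\ell-1}{N}.$$

### 4.3 Sufficiency in Theorem B

Let $F\subseteq\mathbb Z_N$ be the union of the residue classes $1,\dots,a$ modulo $m$. For $0\le j\le q$ put
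$$X_j=F\cup\{0,m,\dots,(j-1)m\},$$
so that $X_0=F$. Each $X_j$ is left-heavy and has size $aq+j$.

Let $S\subseteq R$ and $j=b-|S|$, so that $1\le j\le q-1$. There is an $S$-path $P_S$ from $X_j\cup S$ to a vertex containing $X_{j-1}\cup S$:

* If $m\ge2$, then $m-1>a$. Apply Lemma 6 to $X_j$ and $X_{j-1}\cup\{m-1\}$. The latter is left-heavy, since it replaces one element of $X_j$ by an element of $[0,m)$.
* If $m=1$ and $2\le j\le q-2$, apply Lemma 6 to $X_j$ and $X_{j-1}\cup\{j\}$, using (b).
* Otherwise use (a).

**Starting path for order $q$.** Put $R'=R$, $f=\pi^{-1}$, $x=X_b$ and $P=P_\emptyset$. The last vertex of $P$ and the vertex $f(x)=X_{b-1}\cup\{-m\}$ both contain $X_{b-1}$. They are distinct, because $x$ is the only vertex of its orbit on $P$. So they are adjacent.

**Starting path for order $2q$, when $n=2k$ and $q$ is odd.** Here $(m-2a)q=2b-r<2q$, so $m=2a+1$ and $b-r=q-b$. Since $\gcd(n,q)=1$, we have $c_0>0$ in Lemma 5. Thus $\pi$ has a fixed point $z\in R$. Put $R'=R\setminus\{z\}$.

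Let $\sigma$ exchange $t$ and $t+a$ for each $t\in F$, and fix all other points. It commutes with $\pi$. Put
$$f=\gamma\sigma\pi^{q-b}.$$
As $\gcd(q-b,q)=1$, the group $\langle f\rangle=\langle\pi\rangle\times\langle\gamma\sigma\rangle$ has order $2q$. Its elements outside $\langle\pi\rangle$ exchange the sets containing $z$ with those avoiding $z$. So $f$ is semiregular, and its orbits correspond to the $\pi$-orbits of sets avoiding $z$.

Choose a chain $\emptyset=S_0\subset\dots\subset S_{r-1}=R'$ with $|S_i|=i$. Concatenating $P_{S_0},\dots,P_{S_{r-1}}$ gives a path $P$ that starts at $x=X_b$. Its last vertex contains $X_{b-r}\cup R'$ and avoids $z$. It is therefore adjacent to
$$f(x)=X_{q-b}\cup R=X_{b-r}\cup R.$$

**Absorbing the other fibres.** In both cases it remains to cover all $V_S$ with $S\subseteq R'$. Let $P^+$ be $P$ followed by $f(x)$. We insert paths into edges of $P^+$, and remove its last vertex at the end.

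Choose representatives of the $\pi$-orbits of subsets of $R'$, including the sets used in the starting path. Choose them so that each nonempty representative has a *parent*: a representative obtained by deleting one element. This can be done in order of size. Given a set, delete an element and apply the power of $\pi$ that takes the result to its representative.

A *port* for $S$ is an edge of $P^+$ whose ends both contain $S$, and one of whose ends is $B\cup S$ with $B$ a cyclic interval. The intersection of the two ends with $R$ equals $S$, so ports for different sets are different edges. Every set used in the starting path has a port, namely the edge following an interval vertex of its $S$-path.

Process the representatives in order of increasing size. We maintain that every covered, unprocessed representative other than $R$ has a port.

When we reach $S$, its fibre is covered. Let $T_1,\dots,T_c$ be its children whose fibres are not yet covered. If there are none, do nothing. Otherwise put $\ell=k-|S|$, so that $2\le\ell<N$.

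Let the port for $S$ join $B\cup S$ to $W$. Their intersection is $I\cup S$, where $I\subset B$ and $|I|=\ell-1$. After a change of coordinates $t\mapsto c'\pm t$, we have
$$B=[0,\ell),\qquad I=B\setminus\{i\},\qquad i\ge(\ell-1)/2.$$

If $\ell=2$ and $m=1$, the only child is $R$. By (a), it suffices to insert the single vertex $I\cup R$ into the port.

Otherwise $I$ is left-heavy, and $B$ has another left-heavy $(\ell-1)$-subset $I'$. For $\ell\ge3$ this follows from (b). For $\ell=2$ and $m\ge2$, both $\{0\}$ and $\{1\}$ are left-heavy.

By Lemma 6, there is a $T_u$-path between $I\cup T_u$ and $I'\cup T_u$ for every $u$. Any two children of $S$ differ by one exchange. Traversing these paths in alternating directions therefore gives one path, from $I\cup T_1$ to either $I\cup T_c$ or $I'\cup T_c$.

Its first vertex is adjacent to $W$, and its last vertex is adjacent to $B\cup S$. Insert it into the port. Each $T_u$-path has an edge at an interval vertex, and this edge is a port for $T_u$.

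At the end, removing $f(x)$ leaves a path from $x$ to a neighbour of $f(x)$ that meets every $f$-orbit once. Lifting gives a $q$-symmetric or $2q$-symmetric Hamilton cycle, respectively.

**The remaining assertions.** The case $d=1$ follows from (M) for the uniform matroid.

For $n=2k$, every prime $p$ with $k<p<2k$ is odd and admissible, and such a prime exists by Bertrand's postulate. The resulting $2p$-symmetric cycle settles $d=2$. Since $2p>n$, the maximum of $d$ is twice the largest odd admissible number. By the prime number theorem, this is $(2-o(1))n$. ∎

### 4.4 A counterexample to the earlier lower bound

Take $k=15$ and $n\equiv9125\pmod{30030}$. This is the residue class of Schinzel's example $\binom{99215}{15}$, a binomial coefficient with no divisor in $(n-k,n]$ [S]. See [BNPZ] for recent work on that problem.

| $p$ | 2 | 3 | 5 | 7 | 11 | 13 |
|---|---|---|---|---|---|---|
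| $n\bmod p$ | 1 | 2 | 0 | 4 | 6 | 12 |
| $15\bmod p$ | 1 | 0 | 0 | 1 | 4 | 2 |

Since $n\bmod q_p\ge n\bmod p$, an admissible $q$ has no prime factor at most 13. By (3), it divides one of $n,n-1,\dots,n-14$. The table shows that each of these fifteen numbers has a prime factor at most 13. Hence $q$ is a proper divisor of one of them, and
$$\kappa(J(n,15))\le n/2.$$
For $n=9125$, the largest admissible number is $9122/2=4561$. So $\kappa(J(9125,15))=4561$.

The proof of the lower bound in [GMM] uses its Lemma B.1. That lemma says that a run of consecutive integers, each divisible by one of the first $r$ primes, has length at most $p_{r+1}-2$. The run $114,\dots,126$ contradicts this for $r=5$. The Johnson graph results listed under "Previous results" do not depend on that lemma.

## 5. Proof of Theorem C

The lower bound is the theorem of [MMM]. For the upper bound, let $f$ be a rotation of order $d$ of a Hamilton cycle of $M_{2n+1}$. If $f\in S_{2n+1}$, then $d$ is admissible for $(2n+1,n)$ by Lemma 5, so $d\le2n+1$.

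Otherwise $f$ exchanges the two levels. The graph is bipartite, so the shift $2\binom{2n+1}{n}/d$ is odd. The element $f^2\in S_{2n+1}$ is semiregular, so $q=d/2$ is admissible.

If $q$ were even, the condition at $p=2$ would force the even number $q_2$ to divide $2n+1$. So $q$ is odd, and therefore $\binom{2n+1}{n}=\frac12\binom{2n+2}{n+1}$ is odd. By Kummer's theorem, the exponent of 2 in $\binom{2n+2}{n+1}$ is the number of ones in the binary expansion of $n+1$. Hence $n+1$ is a power of two, contrary to the hypothesis. ∎
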